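\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{arydshln}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Hrow}{\mathbf{H}_{\mathsf{row}}}
\newcommand{\Hcol}{\mathbf{H}_{\mathsf{col}}}
\DeclareMathOperator{\Bin}{Bin}

\title{Maximally Recoverable Product Codes Are MDS\\ on Almost All Erasure Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
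\maketitle

\begin{abstract}
A product code protects an $m\times n$ array with $a$ parity checks per column and $b$ per row. Gopalan et al.\ conjectured that a counting condition describes the erasure patterns such codes can correct, and Holzbaur et al.\ found a counterexample. We prove that the conjecture holds for almost all patterns: a random pattern of exactly $an+bm-ab$ erasures, which is the full redundancy, is correctable with high probability. This holds for $m\le n$ whenever $a/m$ and $b/n$ are comparable and bounded away from one, and $a$ is at least a constant times $\log^2 n$. It fails for square grids with $a=b\le\frac15\log n$. Hence maximally recoverable product codes, with any number of global parities, match MDS codes under random erasures without a single symbol of overhead. Fields of polynomial size suffice for this. We also obtain the exact number of random entries needed for finite completability of a generic low-rank matrix.
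\end{abstract}

\section{Introduction}

A storage system that spreads its data over many nodes has to survive the loss of some of them. A maximum distance separable (MDS) code tolerates as many failures as it has parity symbols, but it reads a large part of the system to repair a single node. Codes with locality \cite{locality} avoid this through parity checks of small support, and they give up minimum distance in return. Once the supports of the checks, called the \emph{topology}, are fixed, the best possible code is a \emph{maximally recoverable} (MR) one \cite{chen}. It corrects every erasure pattern that any code with this topology corrects.

In the product topology $T_{m\times n}(a,b,h)$ the nodes form an $m\times n$ array with $a$ checks per column, $b$ checks per row, and $h$ global checks. A code of this kind is used in the f4 storage system \cite{f4}. The redundancy is $R+h$, where
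\[
R=an+bm-ab .
\]
Gopalan et al.\ \cite{gopalan} asked which patterns are correctable. They found a necessary counting condition, \emph{regularity}, proved it sufficient for $a=1$, $h=0$, and conjectured that it is sufficient whenever $h=0$. Holzbaur et al.\ \cite{holzbaur} refuted the conjecture and reduced the case $h>0$ to $h=0$. Brakensiek et al.\ \cite{bdggl} identified the problem with bipartite rigidity \cite{knn}, which includes low-rank matrix completion. Descriptions of the correctable patterns are available for $a=b=2$ \cite{bernstein,bdggl} and for $m-a\le3$ \cite{bdggl}, but not in general. See Table~\ref{tab:results}, the survey \cite{survey}, and \cite{tyomkyn} for a recent negative result.

Worst-case patterns are highly structured, so they say little about how many \emph{random} failures a product code survives. Pfister, Sprumont, and Z\'emor \cite{psz} recently showed that binary product codes of constant rate can achieve the capacity of the erasure channel, that is, correct $(1-o(1))R$ random erasures. For the related bar-joint rigidity of random graphs, the threshold in fixed dimension is governed by the minimum degree \cite{lnpr}. In high dimension it was conjectured to be governed by the number of edges \cite{klm}, and this was confirmed up to a factor $1+o(1)$ for edge densities $o(n^{-1/2})$ in \cite{peled}. We know of no earlier result that determines such a counting threshold exactly for general $a$ and $b$.

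We show that the threshold for product topologies is exactly the redundancy. Let $m\le n$, let $a/m$ and $b/n$ be comparable and bounded away from one, and let $a\ge K\log^2n$ for a suitable constant $K$. Then almost every pattern of $R+h$ erasures is correctable (Theorem~\ref{thm:main} and Corollary~\ref{cor:global}), while no larger pattern is. Thus the conjecture of \cite{gopalan} is true for almost all patterns of every size, and under random failures the locality of the product topology comes at a vanishing cost in failure probability. Random codes over fields of size about $n^3$ already behave in this way (Corollary~\ref{cor:field}), although MR codes need fields of size $\binom{n-2}{b-1}-1$ \cite{bdg}. The condition on $a$ cannot be relaxed below the order $\log n$ (Proposition~\ref{prop:small}). We do not settle the range between $\log n$ and $\log^2n$, nor do we describe all correctable patterns.

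The proof has two steps. For flat grids, with $n/m$ at least of order $\log n$, we sort potential codewords by their column spaces and show that a regularity-type inequality holds with room to spare for every subcode of the column code. Sorting by spans is standard for random linear codes \cite{mosheiff}, and the inequality resembles that of a subspace design \cite{gx}. The main work is to classify the subcodes so that the available room always exceeds the logarithm of their number. We then cut a general grid into flat pieces, each containing exactly the right number of erasures. Specializations to direct sums have been used before for secant varieties \cite{aop} and in rigidity \cite{klm}.

\begin{table*}
\centering
\caption{Correctable erasure patterns in product topologies. Earlier results are above the dashed line. Balanced parameters are introduced in Definition~\ref{def:balanced}.}
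\label{tab:results}
\begin{tabular}{l|ll|l}
Topology & Patterns & Result & Reference\\ \hline
$T_{m\times n}(1,b,0)$ & all & correctable if and only if regular & \cite{gopalan}\\
$T_{m\times n}(2,2,0)$ & all & criterion in terms of edge orientations & \cite{bernstein,bdggl}\\
$T_{m\times n}(a,b,0)$, $m-a\le3$ & all & polynomial-time test & \cite{bdggl}\\
$T_{m\times n}(a,b,0)$, $a,b\ge2$, $m-a,\,n-b\ge3$ & all & regularity is not sufficient & \cite{holzbaur}\\
$T_{n\times n}(a,b,0)$, constant rates & random & $(1-o(1))R$ erasures are correctable & \cite{psz}\\ \hdashline
$T_{m\times n}(a,b,h)$, balanced, $a\ge K\log^2n$ & random & $R+h$ erasures are correctable & Thm.~\ref{thm:main}, Cor.~\ref{cor:global}\\
$T_{n\times n}(a,a,0)$, $1\le a\le\frac15\log n$ & random & $R$ erasures are not correctable & Prop.~\ref{prop:small}
\end{tabular}
\end{table*}

\section{Preliminaries}

\subsection{Notation}
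Let $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Logarithms are natural. For a linear code $\cL\subseteq\F_q^m$ and a set $\cT\subseteq[m]$, the subcode of words supported in $\cT$ is written $\cL_\cT$. An $[m,m-a]$ MDS code $\cC$ satisfies
\begin{equation}\label{eq:mds}
\dim\cC_\cT=(|\cT|-a)_+ \quad\text{for all }\cT\subseteq[m].
\end{equation}
For an erasure pattern $\cE\subseteq[m]\times[n]$ let $\cE_j=\{i:(i,j)\in\cE\}$ be its $j$th column. The \emph{weight} of a row is the number of erasures in it.

A binomial random variable $X$ with mean $\mu$ satisfies
\begin{equation}\label{eq:mgf}
\E\, e^{\lambda(X-\mu)}\le e^{\lambda^2\mu}\quad\text{for }|\lambda|\le1 .
\end{equation}
Hence $\Pr[|X-\mu|\ge t]\le2e^{-t^2/(4\mu)}$ for $0\le t\le2\mu$, which we call the Chernoff bound.

\subsection{Codes for Grid-Like Topologies}
We assume $1\le a<m$, $1\le b<n$, and $0\le h\le mn-R$.

\begin{definition}[cf.\ \cite{gopalan}]
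A code for $T_{m\times n}(a,b,h)$ over $\F_q$ is given by matrices $\Hcol\in\F_q^{a\times m}$ and $\Hrow\in\F_q^{b\times n}$ and by $h$ linear forms on $\F_q^{m\times n}$, the global checks. It consists of the arrays $\bW$ with $\Hcol\bW=0$ and $\bW\Hrow^\top=0$ on which the global checks vanish. The kernels of $\Hcol$ and $\Hrow$ are the column code and the row code.

A code \emph{corrects} $\cE$ if it has no nonzero codeword supported in $\cE$. A pattern is \emph{correctable} if some code for the topology corrects it. A code is \emph{MR} if it corrects all correctable patterns.
\end{definition}

Every such code has dimension at least $mn-R-h$, so correctable patterns have at most $R+h$ erasures. Subsets of correctable patterns are correctable.

\begin{definition}[\cite{gopalan}]
A pattern $\cE$ is \emph{regular} if
\[
|\cE\cap(\cU\times\cV)|\le a|\cV|+b|\cU|-ab
\]
for all $\cU\subseteq[m]$ and $\cV\subseteq[n]$ with $|\cU|\ge a$ and $|\cV|\ge b$.
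\end{definition}

For $h=0$ every correctable pattern is regular \cite{gopalan}. The converse is the following statement, disproved in \cite{holzbaur}.

\begin{conjecture}[\cite{gopalan}]\label{con:regular}
Every regular pattern is correctable in $T_{m\times n}(a,b,0)$.
\end{conjecture}

We abbreviate
\[
\alpha=\frac am,\qquad \beta=\frac bn,\qquad s=m-a,\qquad p=\frac R{mn},
\]
so that $pm=a+\beta s$ and $pn=b+\alpha(n-b)$.

\begin{definition}\label{def:balanced}
Let $\Lambda\ge2$. The parameters $(m,n,a,b)$ are \emph{$\Lambda$-balanced} if
\[
m\le n,\qquad \alpha,\beta\le1-\frac1\Lambda,\qquad \frac1\Lambda\le\frac\alpha\beta\le\Lambda .
\]
\end{definition}

This covers all constant rates, as well as rates tending to one, such as square grids with $a=b\le n/2$. Balanced parameters satisfy
\begin{equation}\label{eq:balanced}
\begin{gathered}
\beta s\ge\frac a{\Lambda^2},\qquad a\le pm\le2\Lambda a,\qquad 1-p\ge\frac1{\Lambda^2},\\
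\frac{an}{\Lambda m}\le b\le\frac{\Lambda an}m .
\end{gathered}
\end{equation}
The letter $c$ denotes a positive constant that depends only on $\Lambda$ and may change from line to line. The constant $K$ is chosen last and is sufficiently large in terms of $\Lambda$. Since $n>a$, the assumption $a\ge K\log n$ also makes $n$ large.

\section{Random Erasures in Flat Grids}\label{sec:flat}

In this section $h=0$, the parameters are $\Lambda$-balanced, $a\ge K\log n$, and $q$ is a prime power with $n\le q\le n^\Lambda$. The column code $\cC$ is an arbitrary $[m,s]$ MDS code over $\F_q$. For a subcode $\cL\subseteq\cC$ we always write $k=\dim\cL$ and $y=s-k$.

\subsection{A Sufficient Condition for Correctability}

\begin{definition}
The \emph{surplus} of a subcode $\cL\subseteq\cC$ with respect to a pattern $\cE$ is
\begin{equation}\label{eq:surplus1}
S(\cL)=bk-\sum_{j=1}^n\dim\cL_{\cE_j}.
\end{equation}
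\end{definition}

\begin{remark}
For $\cL=\cC_\cU$ with $|\cU|\ge a$, the inequality $S(\cL)\ge0$ implies the regularity condition for $\cU$ and all $\cV$. The surplus extends this condition from subsets of rows to arbitrary subcodes.
\end{remark}

Given $\cL$, let $\rho(\cT)=\dim\cC_\cT-\dim\cL_\cT$. This is the dimension of the image of $\cC_\cT$ in $\cC/\cL$, so it is nondecreasing in $\cT$. Suppose that $|\cE|=R$ and $|\cE_j|\ge a$ for all $j$. Then $\sum_j\dim\cC_{\cE_j}=R-an=bs$ by \eqref{eq:mds}, and therefore
\begin{equation}\label{eq:surplus2}
S(\cL)=\sum_{j=1}^n\rho(\cE_j)-by .
\end{equation}
In particular, $S(\cC)=0$.

Put $\Delta=\lceil2pm\rceil$, so that $a\le\Delta\le5\Lambda a$. A word is \emph{light} if its weight is at most $\Delta$. A subcode is \emph{sparse} if it is nonzero and spanned by light words.

\begin{lemma}\label{lem:moment}
Suppose that $|\cE_j|\le\Delta$ for all $j$, and choose $\Hrow\in\F_q^{b\times n}$ uniformly at random. The resulting product code fails to correct $\cE$ with probability at most
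\[
\frac1{q-1}\sum_{\cL\text{ sparse}}q^{-S(\cL)} .
\]
\end{lemma}
\begin{IEEEproof}
Consider a nonzero array $\bW$ that is supported in $\cE$ and has all its columns in $\cC$. Its column space $\cL$ is sparse, and $\bW\Hrow^\top=0$ holds with probability $q^{-bk}$. At most $\prod_j|\cL_{\cE_j}|$ such arrays have column space $\cL$. The expected number of nonzero codewords supported in $\cE$ is therefore at most $\sum_\cL q^{-S(\cL)}$. If there is one such codeword, there are at least $q-1$.
\end{IEEEproof}

\subsection{Counting Sparse Subcodes}

There are too many subcodes for a single bound on the surplus to suffice. We therefore grade them by the length of a description.

\begin{definition}
For $0<k<s$, the \emph{complexity} of $\cL$ is the integer
\[
\kappa(\cL)=\min\Big\{\Delta k,\ \min_{\cT\subseteq[m]}\big(m\rho(\cT)+\Delta(m-|\cT|)\big)\Big\}.
\]
\end{definition}

Since $\rho([m])=y\ge1$, we always have $\kappa(\cL)\ge\min\{\Delta,m\}\ge a$.

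\begin{lemma}\label{lem:count}
At most $q^{5\kappa}$ sparse subcodes have complexity $\kappa$.
\end{lemma}
\begin{IEEEproof}
Each light word is a sum of $\Delta$ multiples of unit vectors, so there are at most $(mq)^\Delta\le q^{2\Delta}$ light words. Thus at most $q^{2\kappa}$ sparse subcodes have $\Delta k=\kappa$.

For every other subcode in question there is a set $\cT$ with $m\rho(\cT)+\Delta u=\kappa$, where $u=m-|\cT|$. There are at most $\kappa+1\le q^\kappa$ choices for $u$, which determines $\rho(\cT)$, and at most $m^u\le q^\kappa$ choices for $\cT$. The space $\cL_\cT$ is cut out of $\cC_\cT$ by $\rho(\cT)$ linear equations, leaving at most $q^{m\rho(\cT)}$ choices. It has codimension at most $u$ in the sparse code $\cL$, so $\cL$ is spanned by $\cL_\cT$ and $u$ light words. These can be chosen in at most $q^{2\Delta u}$ ways. This gives at most $q^{4\kappa}$ subcodes, and $q^{2\kappa}+q^{4\kappa}\le q^{5\kappa}$.
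\end{IEEEproof}

\subsection{The Surplus of a Fixed Subcode}

We now let $\cE$ be random with prescribed row weights. Put $\tau=1/(32\Lambda^3)$ and fix integers $d_1,\dots,d_m$ with
\begin{equation}\label{eq:weights}
\sum_{i=1}^m d_i=R,\qquad |d_i-pn|\le\tau pn\quad\text{for all } i .
\end{equation}
Let $U_{ij}$ be independent and uniform on $[0,1]$, and erase the positions of the $d_i$ smallest values in row $i$. The resulting pattern $\cE$ is uniform among those with row weights $d_1,\dots,d_m$.

We compare $\cE$ with patterns whose positions are independent. By \eqref{eq:balanced},
\begin{equation}\label{eq:tau}
2\tau pm\le\frac a{8\Lambda^2}\le\frac{\beta s}8 .
\end{equation}
Put $\delta=\beta s/(4m)$, $p^0=p-2\delta$, and $p^\pm=(1\pm2\tau)p$. Then $p^0+\delta\le p^-$ and $p^+\le1$. Let $\cE^0$, $\cE^-$, and $\cE^+$ consist of the positions where $U_{ij}$ is at most $p^0$, $p^-$, and $p^+$, respectively. Let $G$ be the event that
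\[
\cE^-\subseteq\cE\subseteq\cE^+,\quad\text{and}\quad |\cE_j^0|\ge a,\ \ |\cE_j^+|\le\Delta\ \text{ for all }j .
\]
On $G$ we have $a\le|\cE_j|\le\Delta$, so \eqref{eq:surplus2} and Lemma~\ref{lem:moment} apply.

\begin{lemma}\label{lem:G}
We have $\Pr[G]\ge1-e^{-ca}$.
\end{lemma}
\begin{IEEEproof}
The inclusions hold if every row of $\cE^-$ has weight at most $(1-\tau)pn$ and every row of $\cE^+$ has weight at least $(1+\tau)pn$. The column sizes $|\cE_j^0|$ and $|\cE_j^+|$ have means $a+\beta s/2$ and $(1+2\tau)pm$. By \eqref{eq:balanced} and the Chernoff bound, each of these at most $4n$ conditions fails with probability at most $2e^{-ca}$. Now use $a\ge K\log n$.
\end{IEEEproof}

The next lemma says that, against independent erasures, no subcode is worse than one of the form $\cC_\cU$.

\begin{lemma}\label{lem:query}
Fix $\cL$, and let $\cT$ contain each element of $[m]$ independently with probability $\theta$. There are functions $X\sim\Bin(a+k,\theta)$ and $X'\sim\Bin(y,\theta)$ of $\cT$ such that
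\[
|\cT|=X+X'\quad\text{and}\quad\dim\cL_\cT\le(X-a)_+ .
\]
\end{lemma}
\begin{IEEEproof}
We query $a+k$ distinct positions one at a time and learn whether they lie in $\cT$. Let $\cL'$ be the subcode of $\cL$ that vanishes on all positions found so far to be outside $\cT$. While $\cL'\ne0$, query the first new position in the support of $\cL'$. Once $\cL'=0$, query the first new position.

This rule can always be followed. Suppose that $t<a+k$ queries have been made, $u$ of them were in $\cT$, and $\cL'\neq0$. Each of the other $t-u$ queries lowered the dimension by one, so $\dim\cL'=k-t+u$. By \eqref{eq:mds}, the support of $\cL'$ has at least $a+k-t+u>u$ positions, and at most $u$ of them have been queried.

Let $X$ and $X'$ count the elements of $\cT$ among the queried and the unqueried positions. They have the stated distributions, because each query depends only on earlier answers. At the end $\cL_\cT\subseteq\cL'$, and $\dim\cL'$ is either $0$ or $X-a$.
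\end{IEEEproof}

We prove two lower bounds on the surplus. The first handles subcodes of low complexity.

\begin{lemma}\label{lem:weak}
Fix $\cL$ with $0<k<s$, and put $z=b\min\{k,y\}$. Then
\[
\Pr\big[G\text{ and }S(\cL)<z/(4\Lambda^2)\big]\le4e^{-cz}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\xi=\beta k$ and $\eta=\alpha(1-\beta)y$. A direct calculation gives
\[
p(a+k)=a+\xi-\eta,\qquad py=\beta y+\eta .
\]
Put $\nu=\min\{\xi,\eta\}$ and $M=\max\{\xi,\eta\}$. We have $n\xi=bk$ and $n\eta\ge by/\Lambda^2$, so $n\nu\ge z/\Lambda^2$. One of $k$ and $y$ is at least $s/2$, which gives $a/(2\Lambda^2)\le M\le pm$.

Apply Lemma~\ref{lem:query} to each column of $\cE^+$ if $\xi\le\eta$, and to each column of $\cE^-$ otherwise. This gives pairs $(X_j,X_j')$ that are independent for different $j$. By \eqref{eq:tau}, the mean of $X_j$ is within $M/4$ of $a+\xi-\eta$. Hence
\begin{equation}\label{eq:W}
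|X_j-(a+\xi-\eta)|\le M/2+W_j,
\end{equation}
where $W_j=(|X_j-\E X_j|-M/4)_+$.

We first bound $\sum_jW_j$. Let $\lambda=M/(16pm)$, so that $c\le\lambda\le1$. Since $\E X_j\le2pm$, inequality \eqref{eq:mgf} gives
\[
\E\, e^{\lambda W_j}\le1+2e^{2pm\lambda^2-\lambda M/4}=1+2e^{-\lambda M/8}\le1+2e^{-ca}.
\]
As $a\ge K\log n$, it follows that $\E\exp(\lambda\sum_jW_j)\le2$. By Markov's inequality,
\begin{equation}\label{eq:sumW}
\textstyle\sum_jW_j\le n\nu/8
\end{equation}
except with probability $2e^{-cn\nu}$.

Suppose that $\xi\le\eta$. Then \eqref{eq:W} gives $(X_j-a)_+\le\xi/2+W_j$. On $G$, equations \eqref{eq:surplus1} and \eqref{eq:sumW} yield
\[
S(\cL)\ge n\xi-\sum_j(X_j-a)_+\ge\frac{3n\nu}8 .
\]

Suppose that $\xi>\eta$. Then \eqref{eq:W} gives $(a-X_j)_+\le\eta/2+W_j$. On $G$ we have
\begin{align*}
\rho(\cE_j)\ge\rho(\cE_j^-)&\ge X_j+X_j'-a-(X_j-a)_+\\
&=X_j'-(a-X_j)_+ .
\end{align*}
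The sum $\sum_jX_j'$ is binomial with mean $(1-2\tau)(by+n\eta)$. Because $by+n\eta\le(\Lambda^2+1)n\eta\le\Lambda^3n\eta$, this mean is at least $by+15n\eta/16$. By the Chernoff bound, $\sum_jX_j'\ge by+7n\eta/8$ except with probability $2e^{-cn\eta}$. Together with \eqref{eq:surplus2} and \eqref{eq:sumW}, this yields
\[
S(\cL)\ge\frac{7n\eta}8-\frac{n\eta}2-\frac{n\eta}8=\frac{n\nu}4 .
\]
In both cases $S(\cL)\ge z/(4\Lambda^2)$.
\end{IEEEproof}

The second bound shows that high complexity forces a large value of the sum in \eqref{eq:surplus2}.

\begin{lemma}\label{lem:strong}
There is a constant $c_1>0$, depending only on $\Lambda$, such that every $\cL$ with $0<k<s$ and complexity $\kappa$ satisfies
\[
\Pr\Big[G\text{ and }\sum_j\rho(\cE_j)<c_1\kappa\,\frac nm\Big]\le2e^{-c\kappa n/m}.
\]
\end{lemma}
\begin{IEEEproof}
For $|\cT|\ge a$ let $\overline\cT=\{i\in[m]:\rho(\cT\cup\{i\})=\rho(\cT)\}$, a superset of $\cT$. For each $i\notin\cT$, equation \eqref{eq:mds} provides a word of $\cC_{\cT\cup\{i\}}$ that is nonzero at $i$. Hence $\cC_{\overline\cT}$ is the sum of the codes $\cC_{\cT\cup\{i\}}$ with $i\in\overline\cT$. Each of these has the same image in $\cC/\cL$ as $\cC_\cT$, so $\rho(\overline\cT)=\rho(\cT)$. The definition of $\kappa$, applied to $\overline\cT$, now gives
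\begin{equation}\label{eq:closure}
\rho(\cT)<\frac\kappa{2m}\quad\Longrightarrow\quad m-|\overline\cT|\ge\frac\kappa{2\Delta}.
\end{equation}

Condition on $\cE^0$. We may assume that $|\cE_j^0|\ge a$ for all $j$, since otherwise $G$ fails. In each column, raise the erasure threshold for the $U_{ij}$ from $p^0$ to $p^0+\delta$ in $g=\lceil\kappa/(2m)\rceil$ equal steps. Given the past, a step erases each remaining position of its column independently with probability at least $\delta/g$.

Let $\cT$ be the erased set of the column before a step. Call the step \emph{successful} if $\rho(\cT)\ge g$ or if the step increases $\rho$. The number of successful steps in column $j$ is at most $\rho(\cE_j^-)$. If $\rho(\cT)\le g-1$, then \eqref{eq:closure} applies, and erasing any position outside $\overline\cT$ increases $\rho$. Put
\[
x=\frac{\delta\kappa}{2\Delta g}\le\frac{\delta m}\Delta\le1 .
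\]
Then every step is successful with conditional probability at least $1-e^{-x}\ge x/2$. So $\sum_j\rho(\cE_j^-)$ stochastically dominates $\Bin(ng,x/2)$, whose mean is
\[
\frac{\beta s}{16\Delta}\cdot\frac{\kappa n}m\ge\frac1{80\Lambda^3}\cdot\frac{\kappa n}m .
\]
On $G$ we have $\rho(\cE_j)\ge\rho(\cE_j^-)$. The Chernoff bound proves the lemma with $c_1=1/(160\Lambda^3)$.
\end{IEEEproof}

\begin{theorem}\label{thm:flat}
For every $\Lambda\ge2$ there are $c,K>0$ with the following property. Let $(m,n,a,b)$ be $\Lambda$-balanced with $a\ge K\log n$ and $m\le n/(K\log n)$. Let $n\le q\le n^\Lambda$, and fix any $[m,m-a]$ MDS column code over $\F_q$. Let $\cE$ be uniformly random with given row weights that satisfy \eqref{eq:weights}. Then, with probability at least $1-e^{-ca}$, the pattern $\cE$ is corrected for all but a fraction $2/(q-1)$ of the matrices $\Hrow\in\F_q^{b\times n}$.
\end{theorem}
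\begin{IEEEproof}
Fix $\cL$ with $0<k<s$ and complexity $\kappa$. We claim that
\begin{equation}\label{eq:claim}
\Pr\big[G\text{ and }S(\cL)<c\kappa n/m\big]\le4e^{-c\kappa n/m}.
\end{equation}
If $\kappa\ge2\Lambda ay/c_1$, then $by\le c_1\kappa n/(2m)$ by \eqref{eq:balanced}, and the claim follows from \eqref{eq:surplus2} and Lemma~\ref{lem:strong}. Otherwise we combine $\kappa<2\Lambda ay/c_1$ with $\kappa\le\Delta k\le5\Lambda ak$ to obtain $a\min\{k,y\}\ge c\kappa$. Then $b\min\{k,y\}\ge c\kappa n/m$ by \eqref{eq:balanced}, and the claim follows from Lemma~\ref{lem:weak}.

Since $n/m\ge K\log n$ and $q\le n^\Lambda$, we can choose $K$ so that the constant in \eqref{eq:claim} satisfies $cn/m\ge6\log q\ge6$. By Lemma~\ref{lem:count}, the probability that $G$ holds and some sparse $\cL\ne\cC$ has $S(\cL)<6\kappa(\cL)$ is at most
\[
\sum_{\kappa\ge a}q^{5\kappa}\cdot4q^{-6\kappa}\le8q^{-a}.
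\]
If $G$ holds and there is no such subcode, then $S(\cC)=0$ gives
\[
\sum_{\cL\text{ sparse}}q^{-S(\cL)}\le1+\sum_{\kappa\ge a}q^{5\kappa}q^{-6\kappa}\le2 .
\]
Lemmas~\ref{lem:moment} and~\ref{lem:G} complete the proof.
\end{IEEEproof}

\section{Random Erasures in General Grids}

We now remove the flatness assumption by taking a direct sum of short MDS codes as the column code. This loses nothing if every summand receives exactly as many erasures as it can correct.

\subsection{Splitting the Grid}

Let $(m,n,a,b)$ be $\Lambda$-balanced with $a\ge K\log^2n$. Let $K_0$ and $\tau_0$ be the values of $K$ and $\tau$ from Section~\ref{sec:flat} for the parameter $2\Lambda$. Put
\[
m_0=\lfloor n/(K_0\log n)\rfloor,\qquad r=n-b .
\]
For a pattern of size $R$ with row weights $d_i$, the \emph{excesses} $e_i=d_i-b$ have sum $ar$ and average $\alpha r$.

\begin{lemma}\label{lem:split}
Let $\cE$ be a uniformly random pattern of size $R$. With probability at least $1-\exp(-c\min\{a,\sqrt n\}/\log n)$, its row weights have the following properties.
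\begin{enumerate}
\item We have $|e_i-\alpha r|\le\tau_0\alpha r/4$ for all $i$.
\item The rows can be partitioned into $O(\log n)$ sets $\cI$ such that $\min\{m,m_0/4\}\le|\cI|\le m_0$ and $r$ divides $\sum_{i\in\cI}e_i$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Erase each position independently with probability $p$. The most likely number of erasures is $R$, so conditioning on this number increases probabilities by a factor of at most $mn+1$. We may therefore estimate failure probabilities with independent $d_i\sim\Bin(n,p)$. Since $\alpha r\ge cpn\ge ca$, the first property fails with probability at most $2me^{-ca}$. If $m\le m_0$, the second property holds with $\cI=[m]$. So assume $m>m_0$.

Let $\ell=\lceil\sqrt{2\alpha r}\,\rceil$ and $B=\lceil4n/m_0\rceil=O(\log n)$. A \emph{kit} is a set of $2\ell$ rows whose weights are the $2\ell$ consecutive integers starting at $\lceil pn\rceil$. By \eqref{eq:balanced}, the variance $np(1-p)$ is at least $ca$, and these integers lie within a bounded number of standard deviations of $pn$. By the local de Moivre--Laplace theorem, each of them is the weight of a given row with probability at least $c/\sqrt n$. The expected number of rows with that weight is thus at least $c\sqrt n/\log n$. By the Chernoff bound there are $B$ disjoint kits, except with probability $4\ell\exp(-c\sqrt n/\log n)$. The two failure probabilities, multiplied by $mn+1$, are within the claimed bound.

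It remains to build the partition from the kits and the first property. Fix $B$ disjoint kits and call all other rows \emph{ordinary}. We use three facts.
\begin{itemize}
\item The kits contain $2\ell B\le m_0/8$ rows in total.
\item Every excess satisfies $\alpha r/2\le e_i\le\ell^2$.
\item The sums of $\ell$ excesses from one kit take every integer value in an interval $[\zeta,\zeta+\ell^2]$.
\end{itemize}

While more than $m_0$ rows remain, remove a set $\cI$ as follows. Start with $\lceil m_0/4\rceil$ ordinary rows, and let $\Sigma$ denote the current sum of excesses. Fix the least multiple $N$ of $r$ that is at least $\Sigma+\zeta$. Add ordinary rows until $\Sigma+\zeta+\ell^2\ge N$ holds for the first time. This takes at most $2/\alpha+1$ rows. Each of them adds at most $\ell^2$, so we still have $\Sigma+\zeta\le N$. Hence $\ell$ suitable rows of an unused kit bring the sum to exactly $N$.

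Since $2/\alpha\le2n/(K\log^2n)\le m_0/8$, the set $\cI$ has between $m_0/4$ and $m_0/2$ rows. In particular, enough ordinary rows are available, and at most $B$ sets are removed. At the end, between $m_0/2$ and $m_0$ rows are left. They form the last set, whose sum is divisible by $r$ because the total is $ar$.
\end{IEEEproof}

\subsection{Correctable Erasure Patterns}

\begin{theorem}\label{thm:main}
For every $\Lambda\ge2$ there are $c,K>0$ with the following property. Let $(m,n,a,b)$ be $\Lambda$-balanced with $a\ge K\log^2n$, and let $q$ be a prime power with $n\le q\le n^\Lambda$. Then all but a fraction
\[
\varepsilon=\exp\Big(-\frac{c\min\{a,\sqrt n\}}{\log n}\Big)
\]
of the patterns with exactly $an+bm-ab$ erasures are correctable in $T_{m\times n}(a,b,0)$, each by a code over $\F_q$.
\end{theorem}
\begin{IEEEproof}
Choose $\cE$ uniformly at random and condition on row weights as in Lemma~\ref{lem:split}. Fix a partition that depends only on these weights. For each of its sets $\cI$, define the integer $a_\cI=\frac1r\sum_{i\in\cI}e_i$. The $a_\cI$ sum to $a$, and the rows in $\cI$ contain
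\[
a_\cI r+b|\cI|=a_\cI n+b|\cI|-a_\cI b
\]
erasures. This is exactly the redundancy of $T_{|\cI|\times n}(a_\cI,b,0)$. Moreover, the restriction of $\cE$ to these rows is uniform among the patterns with its row weights.

We check the hypotheses of Theorem~\ref{thm:flat} with $2\Lambda$ in place of $\Lambda$. The ratio $a_\cI/|\cI|$ lies between $(1-\tau_0/4)\alpha$ and $(1+\tau_0/4)\alpha$, so $(|\cI|,n,a_\cI,b)$ is $2\Lambda$-balanced. Each row weight differs from the average weight in $\cI$ by at most $\tau_0\alpha r/2$. This average is at least $\alpha r/2$, so \eqref{eq:weights} holds. Finally, $|\cI|\le m_0$ and
\[
a_\cI\ge\frac{\alpha|\cI|}2\ge\frac a{16K_0\log n}\ge K_0\log n
\]
if $K\ge16K_0^2$.

Take an $[|\cI|,|\cI|-a_\cI]$ Reed--Solomon code over $\F_q$ for each $\cI$. With probability at least $1-O(\log n)\exp(-ca/\log n)$, the conclusion of Theorem~\ref{thm:flat} holds for all $\cI$. In that case the fraction of matrices $\Hrow$ that fail for some $\cI$ is $O(\log n)/(q-1)<1$, so one matrix $\Hrow$ works for all of them.

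Use this $\Hrow$, and let the column code be the direct sum of the Reed--Solomon codes. It has $\sum_\cI a_\cI=a$ parity checks. A codeword supported in $\cE$ restricts to a codeword on each set $\cI$ and therefore vanishes there. Hence $\cE$ is corrected.
\end{IEEEproof}

Note that $\varepsilon\to0$ as $n\to\infty$. The code in the proof depends on $\cE$, but an MR code corrects all these patterns at once. In the corollaries below, $m,n,a,b,q$, and $\varepsilon$ are as in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:regular}
For every $t$, the assertion of Conjecture~\ref{con:regular} holds for all but a fraction $\varepsilon$ of the patterns of size $t$.
\end{corollary}
\begin{IEEEproof}
No pattern of size $t>R$ is regular. For $t\le R$, a uniformly random pattern of size $t$ can be drawn as a subset of a uniformly random pattern of size $R$.
\end{IEEEproof}

Some lower bound on $a$ is necessary in Theorem~\ref{thm:main}.

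\begin{proposition}\label{prop:small}
Let $m=n$ and $1\le a=b\le\frac15\log n$. The fraction of the patterns of size $R$ that are correctable in $T_{n\times n}(a,a,0)$ is at most $(n^2+1)\exp(-n^{1/5})$.
\end{proposition}
\begin{IEEEproof}
A regular pattern has at most $R-a$ erasures outside any one column. So a correctable pattern of size $R$ has no empty column. Under independent erasures with probability $p\le2a/n$, a column is empty with probability $(1-p)^n\ge e^{-4a}\ge n^{-4/5}$. Thus no column is empty with probability at most $\exp(-n^{1/5})$. Conditioning on the size $R$ costs a factor of at most $n^2+1$.
\end{IEEEproof}

\subsection{Global Redundancy and Field Size}

The passage to $h>0$ is an instance of \cite[Theorem~2]{holzbaur}. We include the short argument to keep track of the field.

\begin{corollary}\label{cor:global}
For every $h$, all but a fraction $\varepsilon$ of the patterns of size $R+h$ are correctable in $T_{m\times n}(a,b,h)$, each by a code over $\F_q$. If positions are erased independently with probability $\theta$, an MR code for this topology fails with probability at most
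\[
\Pr[\Bin(mn,\theta)>R+h]+\varepsilon .
\]
The first term is the failure probability of an MDS code of the same length and dimension.
\end{corollary}
\begin{IEEEproof}
Draw a random pattern of size $R+h$ by adding $h$ random positions to a random pattern $\cE$ of size $R$. Suppose that a product code corrects $\cE$. Take the $h$ added coordinates as its global checks. The resulting code corrects the larger pattern. For the second statement, condition on the number of erasures and pass to subsets as in Corollary~\ref{cor:regular}.
\end{IEEEproof}

\begin{corollary}\label{cor:field}
Choose $\Hcol$, $\Hrow$, and the $h$ global checks uniformly at random over $\F_q$. The expected fraction of the patterns of size $R+h$ that this code fails to correct is at most $\varepsilon+(R+h)/q$.
\end{corollary}
\begin{IEEEproof}
Fix a pattern that some code over $\F_q$ corrects. The checks form a linear system in the $R+h$ erased symbols, and each coefficient is zero or one of the random entries. Some maximal minor of this system is a nonzero polynomial of degree $R+h$ in these entries. By the Schwartz--Zippel lemma, it vanishes with probability at most $(R+h)/q$.
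\end{IEEEproof}

Taking $\Lambda\ge3$ and $n^3/2\le q\le n^3$, we obtain a single code over a field of polynomial size that corrects all but a fraction $\varepsilon+2/n$ of these patterns.

\section{Connection to Tensor-Product Codes and Matrix Completion}

Tensor-product codes are the duals of product codes, and their correctable patterns were related to those of product codes in \cite[Section~V]{holzbaur}. They inherit the same behavior.

\begin{corollary}
The dual of an MR code for $T_{m\times n}(a,b,0)$ has redundancy $(m-a)(n-b)$, and it corrects all but a fraction $\varepsilon$ of the patterns of that size.
\end{corollary}
\begin{IEEEproof}
The MR code corrects patterns of size $R$, so its dimension is $mn-R=(m-a)(n-b)$. The complement of each such pattern $\cE$ is an information set. Hence $\cE$ is an information set of the dual code, which therefore corrects the complement of $\cE$.
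\end{IEEEproof}

A set $\cE$ of entries is \emph{finitely completable} in rank $d$ if, for a generic complex $m\times n$ matrix of rank $d$, only finitely many matrices of rank $d$ agree with it on $\cE$ \cite{singer,ktt}. The variety of matrices of rank at most $d$ has dimension $d(m+n-d)$, so at least this many entries are needed. For random entries, not one more is required.

\begin{corollary}
For every $\Lambda\ge2$ there are $c,K>0$ such that the following holds whenever $m\le n\le\Lambda m$ and $K\log^2n\le d\le(1-1/\Lambda)m$, with $d\ge1$. A uniformly random set of exactly $d(m+n-d)$ entries is finitely completable in rank $d$ with probability at least $1-\exp(-c\min\{d,\sqrt n\}/\log n)$.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:main} with $a=b=d$, and let $\cE$ be a correctable pattern of size $R=d(m+n-d)$. The linear system in the proof of Corollary~\ref{cor:field}, with $h=0$, is the transposed Jacobian of the map
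\[
(\Hcol,\Hrow)\mapsto(\Hcol^\top\Hrow)|_\cE
\]
(cf.\ \cite{singer,bdggl}). One of its $R\times R$ minors is an integer polynomial that is nonzero modulo a prime, and hence nonzero over $\mathbb{C}$. So the projection to $\mathbb{C}^\cE$ is dominant on the irreducible variety of matrices of rank at most $d$. Both have dimension $R$, so the generic fiber is finite.
\end{IEEEproof}

\end{document}
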